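\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\gm}{\Gamma}
\newcommand{\lon}{\longrightarrow}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hspace*{\fill}{\bf Q.E.D.}\par\medskip}

\begin{document}

\title{{\bf Left invariant bivector fields and\\ Poisson homogeneous spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Weinstein and Xu which matches
the Poisson homogeneous spaces of a Poisson groupoid with the regular Dirac
structures of its Lie bialgebroid. The proof starts from the definitions, and
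uses neither bisections nor Dirac structures on the groupoid.
\end{abstract}

\section{Introduction}

The Poisson homogeneous spaces of a Poisson Lie group are described, by a
theorem of Drinfel'd \cite{Dr}, by maximal isotropic subalgebras of the double
$\frakg\oplus\frakg^*$. For a Poisson groupoid $(G,\pi_G)$ over a manifold
$P$, the double is a vector bundle $A\oplus A^*$ over $P$, and such
subalgebras are replaced by Dirac structures \cite{LWX1}. Liu, Weinstein and
Xu \cite[Theorem 8.6]{LWX2} proved that the Poisson homogeneous spaces $G/H$
correspond bijectively to the regular Dirac structures $L\subset A\oplus A^*$,
the Lie algebroid of $H$ being $L\cap A$.

Their proof passes through a third object, a Dirac structure on the manifold
$G$. It needs a reduction theorem to go from $G$ to $G/H$, a pullback theorem
to go from $P$ to $G$, a description of the Dirac structures which are
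pullbacks, and a criterion for Poisson actions in terms of bisections
(Sections 3, 5, 6 and 7 of \cite{LWX2}). Later treatments also work with the
Courant algebroid $TG\oplus T^*G$. Jotz \cite{Jotz} recovers $A\oplus A^*$ from
it in order to extend the theorem to Dirac groupoids, and \'Alvarez \cite{Al}
restates the correspondence by means of a Courant morphism between the two.
For a Dirac geometric account of the group case, see Meinrenken \cite{Me}.

For groups there is a more direct method, found in Diatta and Medina \cite{DM}
and in Lu \cite{Lu}: one writes the Poisson tensor of $G/H$ as the projection
of $\pi_G+\bar r$, with $\bar r$ left invariant. It starts from the formula
expressing the Poisson tensor at $gx$ through translates of the tensors at $g$
and at $x$. In a groupoid, translation by $g$ is defined only on one fibre and
cannot be applied to these tensors. The longest computation in \cite{LWX2}
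supplies a substitute formula, involving bisections and sections of the moment
map.

The point of this paper is that no such formula is needed. The graph of the
action is a submersive image of the graph of the multiplication, so the two
coisotropy conditions can be subtracted from one another. What remains says
exactly that the Poisson tensor of $G/H$ is the projection of $\pi_G+\bar r$
for some $r\in\gm(\wedge^2A)$. Let $B$ be the Lie algebroid of $H$. The field
$\pi_G+\bar r$ projects to a Poisson structure if and only if
\begin{equation}
\label{eq:main}
d_*b+[r,b]\equiv 0\quad\mbox{for all } b\in\gm(B),
\qquad\qquad d_*r+\half[r,r]\equiv 0
\end{equation}
modulo $B$. The same two equations characterize the Dirac structures with
$L\cap A=B$, and the theorem follows.

Several of the ingredients are known. The idea of studying the difference of
the two Poisson structures is from \cite{LWX2}, and Proposition
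\ref{pro:action} is a form of Theorem 8.3 there. Homogeneity is expressed
through products of covectors in \cite{Jotz}. Proposition \ref{pro:dirac} is a
form of Liu's criterion for characteristic pairs \cite{Liu}, whose case $B=0$
is in \cite{LWX1}. Proposition \ref{pro:dstar} is a standard fact about Poisson
groupoids (see \cite{MX2,ILX}), and the sums $\pi_G+\bar r$ are affine bivector
fields in the sense of \cite{We2,LLS}. Our contribution is the subtraction
argument, and the proof of the theorem which it makes possible. We prove all
of these propositions, so that no part of the work is left to a reference.
Apart from the Cartan and Schouten calculus, we assume only the constructions
needed to state the theorem.

The paper is arranged as follows. Section 2 obtains (\ref{eq:main}) from the
Dirac condition. Section 3 gives a test for left invariance, and uses it to
compute $d_*$. In Section 4 the same test is applied to the action on $G/H$,
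and the main theorem is proved. Manifolds are Hausdorff and second countable,
and references to \cite{LWX2} follow the numbering of the arXiv version.

\section{Dirac structures and bivectors}

Let $(A,A^*)$ be a Lie bialgebroid over $P$ \cite{MX1}, with differentials $d$
on $\gm(\wedge^\bullet A^*)$ and $d_*$ on $\gm(\wedge^\bullet A)$. The Lie
derivatives $\Lie_u$ and $\Lie_\xi$ along $u\in\gm(A)$ and $\xi\in\gm(A^*)$ act
on all tensors built from $A$ and $A^*$, as derivations commuting with
contractions. The double $A\oplus A^*$ carries the symmetric form
$$\langle u+\xi,\ v+\eta\rangle=\xi(v)+\eta(u)$$
and a skew-symmetric bracket of sections \cite{LWX1}. We need the bracket only
for sections which are orthogonal to each other. For these, Cartan's formula
turns its definition \cite[Equation (5)]{LWX2} into
\begin{equation}
\label{eq:bracket}
[u+\xi,\ v+\eta]=(\Lie_u+\Lie_\xi)(v+\eta)-i_\eta d_*u-i_v d\xi .
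\end{equation}

\begin{defi}
A {\em Dirac structure} is a maximal isotropic subbundle of $A\oplus A^*$
whose sections are closed under the bracket (\ref{eq:bracket}).
\end{defi}

For $r\in\gm(\wedge^2A)$, write $r^\#\xi=i_\xi r$. Our signs for the Schouten
bracket are such that $[u,r]=-[r,u]=\Lie_ur$, and such that any bivector field
$\Pi$ on a manifold, with bracket $\{f_1,f_2\}=\Pi(df_1,df_2)$, satisfies
\begin{equation}
\label{eq:jacobi}
\half[\Pi,\Pi](df_1,df_2,df_3)=\{f_1,\{f_2,f_3\}\}+c.p.
\end{equation}
We shall use the classical expression for the Schouten square (see \cite{KM})
in the form
\begin{equation}
\label{eq:schouten}
\half[r,r](\xi,\eta,\zeta)=[r^\#\xi,\,r](\eta,\zeta)-d\xi(r^\#\eta,r^\#\zeta).
\end{equation}
To check it on a manifold, note that for exact $\xi,\eta,\zeta$ it is
(\ref{eq:jacobi}). Moreover the right side is tensorial: when $\xi$ is
multiplied by a function $f$, both terms of the difference acquire the extra
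summand $(r^\#df\wedge r^\#\xi)(\eta,\zeta)$. This also proves
(\ref{eq:schouten}) for the Lie algebroid of a Lie groupoid, the only case we
need, since its calculus is the ordinary calculus of left invariant tensors on
the $\alpha$-fibres.

Now fix a subbundle $B\subset A$, with annihilator $B^\perp\subset A^*$. For
sections of $\wedge^kA$, we write $s\equiv s'$, and say that $s$ and $s'$ agree
{\em modulo $B$}, if they have the same restriction to $\wedge^kB^\perp$. Put
$$L(B,r)=\{\,b+r^\#\xi+\xi\ |\ b\in B,\ \xi\in B^\perp\,\}.$$

\begin{lem}
\label{lem:linear}
The maximal isotropic subbundles $L$ with $L\cap A=B$ are exactly the bundles
$L(B,r)$, $r\in\gm(\wedge^2A)$. Moreover, $L(B,r)=L(B,r')$ iff $r\equiv r'$.
\end{lem}
\pf The bundle $L(B,r)$ is isotropic, has the same rank as $A$, and meets $A$
in $B$. Conversely, given $L$, the projection $L\lon A^*$ has kernel $B$. Its
image lies in $B^\perp$ by isotropy, and equals $B^\perp$ by a count of ranks.
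Hence $(\xi,\eta)\mapsto\eta(u)$, where $u+\xi\in L$, is a well defined smooth
skew-symmetric form on $B^\perp$. We have $L=L(B,r)$ iff $r$ extends this form,
and an extension is obtained by choosing a complement of $B^\perp$. \qed

\begin{pro}
\label{pro:dirac}
If $B$ is a subalgebroid of $A$, then $L(B,r)$ is a Dirac structure iff $r$
satisfies Equations (\ref{eq:main}).
\end{pro}
\pf Since $L=L(B,r)$ is its own orthogonal, it is a Dirac structure iff
$T(e,e_1,e_2)=\langle[e,e_1],e_2\rangle$ vanishes on $\gm(L)$. For sections
$e=u+\xi$ and $e_i=u_i+\xi_i$ of $L$, put $\Lie=\Lie_u+\Lie_\xi$. By
(\ref{eq:bracket}),
$$T(e,e_1,e_2)=\langle\Lie e_1,e_2\rangle-d_*u(\xi_1,\xi_2)-d\xi(u_1,u_2).$$
This is skew in $e_1,e_2$, because $\Lie\langle e_1,e_2\rangle=0$. As the
bracket is skew, $T$ is totally skew.

For any $\eta\in\gm(A^*)$, write $\hat\eta=r^\#\eta+\eta$. All such sections
are orthogonal to each other, and
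$\Lie\hat\eta=\widehat{\Lie\eta}+i_\eta\Lie r$. Thus, for
$\eta,\zeta\in\gm(B^\perp)$,
$$T(u+\xi,\hat\eta,\hat\zeta)
=([u,r]+\Lie_\xi r-d_*u)(\eta,\zeta)-d\xi(r^\#\eta,r^\#\zeta).$$
Take first $u+\xi=b\in\gm(B)$, and then $u+\xi=\hat\xi$ with
$\xi\in\gm(B^\perp)$. Using $\Lie_\xi r-d_*i_\xi r=i_\xi d_*r$ and
(\ref{eq:schouten}) in the second case, we get
\begin{eqnarray*}
T(b,\hat\eta,\hat\zeta)&=&-(d_*b+[r,b])(\eta,\zeta),\\
T(\hat\xi,\hat\eta,\hat\zeta)&=&(d_*r+\half[r,r])(\xi,\eta,\zeta).
\end{eqnarray*}
If two of its arguments lie in $\gm(B)$, then $T$ vanishes, since $B$ is a
subalgebroid. Every section of $L$ is a sum $b+\hat\xi$, so there are no other
cases. \qed

\section{Left invariant tensors on Poisson groupoids}

Let $(G\rightrightarrows P;\alpha,\beta)$ be a Lie groupoid, in which $gh$ is
defined when $\beta(g)=\alpha(h)$, and let $A=\ker\alpha_*|_P$ be its Lie
algebroid. Each $s\in\gm(\wedge^kA)$ extends to a left invariant multivector
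field $\bar s$ tangent to the $\alpha$-fibres, and
$[\bar s,\bar t\,]=\overline{[s,t]}$. The transpose of left translation is a
surjection $\Phi:T_g^*G\lon A^*_{\beta(g)}$ such that
$$\bar s(\mu_1,\dots,\mu_k)=s(\Phi\mu_1,\dots,\Phi\mu_k).$$
We use $\Phi$ to identify the conormal bundle of $P$ in $G$ with $A^*$. Then
$A^*$ is a subset of $T^*G$, and the restriction of $\bar s$ to it is $s$.

Let $\Lambda=\{(g,h,gh)\}\subset G\times G\times G$ be the graph of the
multiplication. For covectors $\lambda,\mu,\nu$ at $g,h,gh$, write
$$\nu=\lambda\cdot\mu\qquad\mbox{if $(\lambda,\mu,-\nu)$ is conormal to
$\Lambda$}.$$
This is the product of the cotangent groupoid \cite{CDW}, but we use it only
as a notation. The following lemma is our test for left invariance.

\begin{lem}
\label{lem:test}
Let $C\subset A^*$ be a subbundle, and $D$ a smooth skew-symmetric bilinear
form on the subbundle $N=\Phi^{-1}(C)$ of $T^*G$. The following are
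equivalent:
\begin{enumerate}
\item[(i)] $D$ is the restriction of $\bar r$ for some $r\in\gm(\wedge^2A)$;
\item[(ii)] $D(\nu,\nu')=D(\mu,\mu')$ whenever $\mu,\mu'\in N_h$ and
$\nu,\nu'\in N_{gh}$ satisfy $\nu=\lambda\cdot\mu$ and
$\nu'=\lambda'\cdot\mu'$ for some $\lambda,\lambda'\in T_g^*G$.
\end{enumerate}
\end{lem}
\pf The first projection $\Lambda\lon G$ is a submersion, and the kernel of
its differential consists of the vectors $(0,\bar u(h),\bar u(gh))$,
$u\in\gm(A)$. Given $\mu\in T^*_hG$ and $\nu\in T^*_{gh}G$, the equation
$\nu=\lambda\cdot\mu$ therefore has a solution $\lambda$ iff $(0,\mu,-\nu)$
annihilates these vectors, that is, iff $\Phi\mu=\Phi\nu$.

Thus (i) implies (ii). Conversely, choose $r$ extending the restriction of $D$
to $C\subset N|_P$. For $\nu,\nu'\in N_g$, we may apply (ii) with
$h=\beta(g)$, $\mu=\Phi\nu$ and $\mu'=\Phi\nu'$. This gives
$D(\nu,\nu')=r(\Phi\nu,\Phi\nu')=\bar r(\nu,\nu')$. \qed

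A submanifold is {\em coisotropic} for a bivector field if the field vanishes
on pairs of conormal vectors. From now on $(G,\pi_G)$ is a Poisson groupoid
\cite{We1}: $\pi_G$ is a Poisson structure and $\Lambda$ is coisotropic for
$W=\pi_G\oplus\pi_G\oplus(-\pi_G)$. Explicitly,
\begin{equation}
\label{eq:mult}
\pi_G(\nu,\nu')=\pi_G(\lambda,\lambda')+\pi_G(\mu,\mu')
\qquad\mbox{if } \nu=\lambda\cdot\mu,\ \ \nu'=\lambda'\cdot\mu'.
\end{equation}
The tangent Lie bialgebroid $(A,A^*)$ of $G$ is defined as follows
\cite{We1,MX1}. The bundle $T^*G$ is a Lie algebroid with differential
$[\pi_G,\,\cdot\,]$. The submanifold $P$ is coisotropic, so its conormal
bundle $A^*$ is a subalgebroid of $T^*G$, and $d_*$ is the differential of this
subalgebroid. In particular, restriction of multivector fields to $A^*$ carries
$[\pi_G,\,\cdot\,]$ to $d_*$.

\begin{pro}
\label{pro:dstar}
For any section $s$ of $A$ or of $\wedge^2A$, we have
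$[\pi_G,\bar s]=\overline{d_*s}$.
\end{pro}
\pf Let $u\in\gm(A)$ and $D=[\pi_G,\bar u]$. The vector field
$V=(0,\bar u,\bar u)$ is tangent to $\Lambda$. If two functions $F,F'$ vanish
on $\Lambda$, then so does
$$[W,V](dF,dF')=\{VF,F'\}_W+\{F,VF'\}_W-V\{F,F'\}_W .$$
Hence $\Lambda$ is coisotropic for $[W,V]=0\oplus D\oplus(-D)$. This is
condition (ii) of Lemma \ref{lem:test} with $C=A^*$, so $D=\bar r$ for some
$r$. Restricting to $A^*$, we find $r=d_*u$. The case of $\wedge^2A$ follows by
the Leibniz rule, since its sections are locally sums of products $u\wedge v$.
\qed

\section{Poisson homogeneous spaces}

A subgroupoid $H\subset G$ is {\em wide} if it contains $P$. In that case $G$
acts on the set $G/H$ of cosets $gH$ by left multiplication, with moment map
$J(gH)=\alpha(g)$. The objects to be compared are those of \cite{LWX2}.

\begin{defi}
\label{defi:main}
Let $H$ be a wide, closed, $\alpha$-connected Lie subgroupoid such that
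$X=G/H$ is a manifold and the projection $p:G\lon X$ is a submersion. A
Poisson structure $\pi$ makes $X$ a {\em Poisson homogeneous space} if the
graph $\Omega=\{(g,x,gx)\}$ of the action is coisotropic for
$\pi_G\oplus\pi\oplus(-\pi)$.

A Dirac structure $L\subset A\oplus A^*$ is {\em regular} if $B=L\cap A$ is a
subalgebroid whose left translates $\bar B\subset TG$ define a simple
foliation, i.e. one whose leaf space is a manifold onto which $G$ projects
submersively.
\end{defi}

The conditions on $H$ and on $B$ match for a familiar reason, which does not
involve $\pi_G$.

\begin{lem}
\label{lem:cosets}
Passing to the Lie algebroid is a bijection from the subgroupoids $H$ of
Definition \ref{defi:main} to the subalgebroids $B\subset A$ for which $\bar B$
is simple. The cosets of $H$ are the leaves of $\bar B$.
\end{lem}
\pf Given $H$, its cosets are connected integral manifolds of $\bar B$ which
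partition $G$, so they are the leaves. Hence $\bar B$ is simple, and $B$
determines $H$.

Given $B$, let $p:G\lon X$ be the projection to the leaf space, and $H$ the
union of the leaves which meet $P$. Leaves lie in $\alpha$-fibres, and left
translations take leaves to leaves. So two points $g,g'$ of an $\alpha$-fibre
lie on the same leaf iff $g^{-1}g'\in H$. As this is an equivalence relation,
$H$ is a wide subgroupoid; it is $\alpha$-connected, and $G/H=X$. Finally,
$\alpha=J\circ p$ shows that $J$ is smooth and that $\sigma=p|_P$ is a section
of $J$. Therefore $H=p^{-1}(\sigma(P))$ is a closed submanifold, on which
$\alpha=\sigma^{-1}\circ p$ is a submersion. \qed

Fix such $H$ and $B$, and let $N=\Phi^{-1}(B^\perp)$, which is the annihilator
of $\bar B=\ker p_*$. We identify $T^*_{p(g)}X$ with $N_g$ by $p^*$. A bivector
field $\pi$ on $X$ then becomes a smooth skew-symmetric form on $N$. A bivector
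field $\Pi$ on $G$ projects to $\pi$, written $\pi=p_*\Pi$, iff its restriction
to $N$ is this form.

\begin{pro}
\label{pro:action}
Let $\pi$ be a bivector field on $X$. Then $\Omega$ is coisotropic for
$\pi_G\oplus\pi\oplus(-\pi)$ iff $\pi=p_*(\pi_G+\bar r)$ for some
$r\in\gm(\wedge^2A)$. In this case $\pi$ and the class of $r$ modulo $B$
determine each other.
\end{pro}
\pf The map $(g,h)\mapsto(g,p(h))$ is a surjective submersion from
$G\times_PG$ to $G\times_PX$. Hence the action is smooth, and
$\mathrm{id}\times p\times p$ restricts to a surjective submersion
$\Lambda\lon\Omega$. It follows that the conormal vectors to $\Omega$ at
$(g,p(h),p(gh))$ are the triples $(\lambda,\mu,-\nu)$ with $\mu\in N_h$,
$\nu\in N_{gh}$ and $\nu=\lambda\cdot\mu$. So $\Omega$ is coisotropic iff
$$\pi(\nu,\nu')=\pi_G(\lambda,\lambda')+\pi(\mu,\mu')$$
for any two such triples. Subtract Equation (\ref{eq:mult}), and put
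$D=\pi-\pi_G|_N$. The condition becomes $D(\nu,\nu')=D(\mu,\mu')$, which by
Lemma \ref{lem:test} means that $D=\bar r|_N$ for some $r$. The last assertion
holds because $\Phi(N_g)=B^\perp_{\beta(g)}$. \qed

\begin{pro}
\label{pro:project}
The bivector field $\Pi=\pi_G+\bar r$ projects to a Poisson structure on $X$
iff $r$ satisfies Equations (\ref{eq:main}).
\end{pro}
\pf By Proposition \ref{pro:dstar} and $[\pi_G,\pi_G]=0$,
$$[\Pi,\bar b]=\overline{d_*b+[r,b]},\qquad\qquad
\half[\Pi,\Pi]=\overline{d_*r+\half[r,r]}.$$
Let $\{\cdot,\cdot\}$ be the bracket of $\Pi$, let $b\in\gm(B)$, and let
$f_1,f_2,f_3\in p^*C^\infty(X)$. Since $\bar bf_i=0$, these identities give
\begin{eqnarray*}
-\bar b\{f_1,f_2\}&=&(d_*b+[r,b])(\Phi df_1,\Phi df_2),\\
\{f_1,\{f_2,f_3\}\}+c.p.&=&(d_*r+\half[r,r])(\Phi df_1,\Phi df_2,\Phi df_3).
\end{eqnarray*}
At a point $g$, the $\Phi df_i$ are arbitrary elements of $B^\perp_{\beta(g)}$.
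As the fibres of $p$ are connected, the first of Equations (\ref{eq:main}) thus
says that $p^*C^\infty(X)$ is closed under the bracket, i.e. that $\Pi$
projects to $X$. The second is then the Jacobi identity on $X$. \qed

We can now prove the main theorem.

\begin{thm}[Liu--Weinstein--Xu]
\label{thm:main}
Let $G$ be a Poisson groupoid with tangent Lie bialgebroid $(A,A^*)$. The
Poisson homogeneous spaces $(G/H,\pi)$ correspond bijectively to the regular
Dirac structures $L\subset A\oplus A^*$, in such a way that $H$ is the closed
$\alpha$-connected subgroupoid with Lie algebroid $B=L\cap A$. The
correspondence is
$$\pi=p_*(\pi_G+\bar r)\qquad\longleftrightarrow\qquad L=L(B,r).$$
\end{thm}
\pf By Lemma \ref{lem:cosets}, we may fix $H$ and $B$. Consider the solutions
$r\in\gm(\wedge^2A)$ of Equations (\ref{eq:main}), taken modulo $B$. By
Propositions \ref{pro:action} and \ref{pro:project}, the map
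$r\mapsto p_*(\pi_G+\bar r)$ takes them bijectively to the Poisson structures
which make $G/H$ a Poisson homogeneous space. By Lemma \ref{lem:linear} and
Proposition \ref{pro:dirac}, the map $r\mapsto L(B,r)$ takes them bijectively
to the Dirac structures with $L\cap A=B$. \qed

\noindent{\bf Remark} (1). This is the same bijection as in \cite{LWX2}. The
``difference bracket'' of that paper is the form $D=\bar r|_N$. The Dirac
structure on $G$ built from it there is therefore $L(\bar B,\bar r)$, which is
the pullback of $L(B,r)$.

(2). The Dirac structure can be read off from $\pi$ along the section $p(P)$.
The conormal bundle of $p(P)$ in $X$ is $N\cap A^*=B^\perp$, and $\pi_G$
vanishes on it because $P$ is coisotropic. So the class of $r$ modulo $B$ is
the restriction of $\pi$ to this conormal bundle.

(3). The standing assumption of \cite{LWX2} that $G$ itself is
$\alpha$-connected has not been used.

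\medskip

Three special cases illustrate the formula for $\pi$.

\begin{ex}
If $P$ is a point, then by Remark (2) the class of $r$ is the value of $\pi$
at the base point of $G/H$, and $L(B,r)$ is Drinfel'd's subalgebra of
$\frakg\oplus\frakg^*$. This is his theorem \cite{Dr} for connected $H$.
\end{ex}

\begin{ex}
For $r=0$, Equations (\ref{eq:main}) say that $B^\perp$ is a subalgebroid of
$A^*$, since $d_*b(\xi,\eta)=-\langle b,[\xi,\eta]\rangle$ for
$\xi,\eta\in\gm(B^\perp)$. Thus the regular Dirac structures of the form
$B\oplus B^\perp$ give exactly the homogeneous spaces for which $p$ is a
Poisson map.
\end{ex}

\begin{ex}
Let $(P,\pi_P)$ be a Poisson manifold, and $G=P\times P$ the pair groupoid with
$\pi_G=(-\pi_P)\oplus\pi_P$, so that $A=TP$ and $d_*=[\pi_P,\,\cdot\,]$. If $B$
is tangent to a simple foliation $\calf$, then $X=P\times(P/\calf)$ and
$\pi_G+\bar r=(-\pi_P)\oplus(\pi_P+r)$. Every bivector field on $P/\calf$ lifts
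to $P$. Hence the Dirac structures with $L\cap TP=B$ correspond to all the
Poisson structures on $P/\calf$. This is the reduction theorem
\cite[Theorem 3.3]{LWX2}, which was a step of the original proof and is here a
consequence.
\end{ex}

\end{document}
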